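\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\td}{{\theta^\dagger}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Efficient Inference for Hypo-Elliptic Diffusions\\ without a Design Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

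\begin{abstract}
We study parameter estimation for an ergodic hypo-elliptic diffusion observed $n$ times with step-size $\Delta_n$, where $\Delta_n\to0$ and $n\Delta_n\to\infty$. Iguchi and Beskos constructed asymptotically normal estimators for models with one or two smooth layers, under the design condition $n\Delta_n^p\to0$ for some $p$. We remove the design condition, allow any number of layers, and prove optimality. The model is shown to be locally asymptotically normal with an explicit information matrix, and we construct an estimator that attains the H\'ajek--Le Cam bound for every design. The coefficients may grow polynomially, and moment bounds are needed only under the true parameter. With at most two smooth layers, the bound coincides with the limiting covariance of the existing estimators. With three or more, the information matrix is in general no longer block diagonal.
\end{abstract}

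\section{Introduction}

We consider Stochastic Differential Equations (SDEs) in which the noise drives one group of coordinates and reaches the others through the drift. Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,\{\F_t\},\Pb)$ and let $L\ge0$. The state $X=(X^0,\dots,X^L)$ takes values in $\R^N=\R^{N_0}\times\dots\times\R^{N_L}$, starts from a fixed point, and solves
\begin{equation}\label{eq:model}\tag{Hypo-$L$}
\begin{aligned}
dX^0_t&=\mu_0(X_t,\theta)\,dt+A(X_t,\theta)\,dW_t,\\
dX^k_t&=\mu_k(X^{k-1}_t,\dots,X^L_t,\theta)\,dt,\qquad 1\le k\le L.
\end{aligned}
\end{equation}
We call $X^0$ the rough layer and $X^1,\dots,X^L$ the smooth layers. Transition densities of such chains are studied in \cite{DM}.

The parameter $\theta=(\beta_0,\sigma,\beta_1,\dots,\beta_L)$ ranges over a product $\Theta\subset\R^{N_\theta}$ of compact convex sets, one for each block. Blocks may be empty. For $k\ge1$ the drift $\mu_k$ depends on $\theta$ only through $\beta_k,\dots,\beta_L$. The matrix $A$ does not depend on $\beta_0$, and $\mu_0$ may depend on all of $\theta$. This amounts to labelling each scalar parameter by the first of $\mu_L,\dots,\mu_1,A,\mu_0$ in which it occurs, so coefficients are allowed to share parameters.

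The case $L=0$ is elliptic. The cases $L=1$ and $L=2$ contain the classes (Hypo-I) and (Hypo-II) of Iguchi and Beskos \cite{IB}, and with them the FitzHugh--Nagumo model and the underdamped and generalised Langevin equations. The data are $X_{t_i}$, $t_i=i\Delta_n$, $0\le i\le n$, and all limits are taken as
\begin{equation}\label{eq:regime}
n\to\infty,\qquad \Delta_n\to0,\qquad n\Delta_n\to\infty.
\end{equation}

For elliptic SDEs, Kessler \cite{Ke} and Uchida and Yoshida \cite{UY} obtained a central limit theorem (CLT) for contrast estimators under the design condition $n\Delta_n^p\to0$. Gobet \cite{Go2} proved local asymptotic normality (LAN) under \eqref{eq:regime} alone, for Lipschitz coefficients. S{\o}rensen \cite{So} showed, for scalar Lipschitz models, that exact martingale estimating functions can reach Gobet's bound with no design condition. Recently Nguyen \cite{Ng} treated the exact maximum likelihood estimator for elliptic models with Lipschitz drift and polynomially decaying $\Delta_n$.

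For hypo-elliptic SDEs with $L=1$, CLTs were proved under $n\Delta_n^2\to0$ in \cite{DS,Me,GY,GY2} and under $n\Delta_n^3\to0$ in \cite{IBG1}. The case $L=2$ was treated in \cite{IBG2} under $n\Delta_n^2\to0$. The closest work to ours is \cite{IB}, which gives, for $L\in\{1,2\}$ and each $p\ge2$, a contrast estimator that is asymptotically normal when $n\Delta_n^p\to0$. No choice of $p$ covers a design such as $\Delta_n=1/\log n$.

As for lower bounds, Fukasawa and Ogihara \cite{FO} proved local asymptotic mixed normality for degenerate diffusions on a fixed time interval, for a parameter of the diffusion coefficient. We know of no lower bound in the regime \eqref{eq:regime} that covers the parameters of the smooth layers, even for $L=1$.

Our contributions are as follows; see also Table~\ref{tab}.
\begin{description}
\item[(a)] For every $L$ we construct an estimator that satisfies a CLT under \eqref{eq:regime} alone. The rates are $\sqrt n$ for $\sigma$ and $(n\Delta_n^{1-2k})^{1/2}$ for $\beta_k$. The assumptions are those of \cite{IB} for $p=2$, with their tacit requirements made explicit (Remark~\ref{rem:hyp}).
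\item[(b)] We prove LAN under the same assumptions. It follows that our estimator is asymptotically efficient, and that the limiting covariance in \cite{IB} is optimal. For $L=0$ this gives Gobet's conclusion for coefficients of polynomial growth.
\item[(c)] We compute the information matrix for every $L$. Its constants come from Legendre polynomials, and the pattern seen for $L\le2$ breaks down at $L=3$.
\item[(d)] The estimator uses conditional expectations of a bounded function. When $n\Delta_n^p\to0$ for some $p$ and the coefficients are sufficiently regular, these can be replaced by closed-form expressions.
\end{description}

\begin{table}[ht]
\centering
\caption{Results for hypo-elliptic SDEs in the regime \eqref{eq:regime}.}\label{tab}
\begin{tabular}{lccc}
\toprule
Work & Smooth layers & Design condition & Lower bound\\
\midrule
\cite{DS,Me,GY,GY2} & $L=1$ & $n\Delta_n^2\to0$ & no\\
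\cite{IBG1} & $L=1$ & $n\Delta_n^3\to0$ & no\\
\cite{IBG2} & $L=2$ & $n\Delta_n^2\to0$ & no\\
\cite{IB} & $L=1,2$ & $n\Delta_n^p\to0$ for some $p$ & no\\
This paper & any $L$ & none & yes\\
\bottomrule
\end{tabular}
\end{table}

The main difficulty is that localisation fails for slow designs. An excursion of probability $e^{-c/\Delta_n}$ per step may well occur among $n$ steps, and during it we have no control of the Jacobian of the flow. We therefore insert fictitious observations at a random rate that grows polynomially with $|X_t|$. The survival weight of each step then dominates the growth of the Jacobian, while the added observations are too rare to carry information.

Several ingredients are borrowed. Exact centring of an estimating function is from Bibby and S{\o}rensen \cite{BS}. Our recursion is a form of iterative bias correction \cite{Ku,GKOV}. The Malliavin representation of the score is due to Gobet \cite{Go1,Go2}, and its combination with the $L^2$-regularity method of Jeganathan \cite{Je} is due to \cite{FO}. Enlarged observation schemes are used in \cite{GG,FO}, and LAN is transferred to discrete data by conditioning in \cite{Ni}.

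Section~\ref{sec:model} defines the estimator, Section~\ref{sec:main} states the main results, and Section~\ref{sec:appl} gives two examples. Section~\ref{sec:pf} contains the proofs and Section~\ref{sec:concl} concludes. Technical results are proved in the appendices.

\medskip\noindent\textbf{Notation.}
We write $\Delta=\Delta_n\le1$, $\jb x=(1+|x|^2)^{1/2}$ and $\pi_k(x)=x^k$ for the $k$-th layer of $x$. The generator, applied componentwise, is
\[
\Lg f=\Lg_\theta f=\sum_{k=0}^L(\partial_{x^k}f)\,\mu_k+\tfrac12\Tr(AA^\top\partial^2_{x^0}f),
\]
and $P^t_\theta(x,dy)$ is the transition kernel. The true value $\td$ is an interior point of $\Theta$. Unless another parameter is indicated, $\Pb$, $\E$, $o_\Pb$, $O_\Pb$ and the $L^p$-norms $\|\cdot\|_p$ refer to $\td$. We put $\E_{i-1}=\E[\,\cdot\,|\F_{t_{i-1}}]$.

Polynomial growth in $x$ is always uniform in $\theta\in\Theta$. Constants $C$ may change from line to line and may depend on a moment exponent, but not on $n$, $x$, $\theta$ or any time variable. We write $C_x$ for $C\jb x^C$, and $C_i$ for $C_x$ at $x=X_{t_{i-1}}$.

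For $0<t\le1$ let $S_t=\Diag(t^{1/2}I_{N_0},t^{3/2}I_{N_1},\dots,t^{L+1/2}I_{N_L})$. Let $R_t$ be the diagonal matrix that multiplies the block $\beta_k$ by $t^{1/2-k}$ and leaves $\sigma$ unchanged. We set $\|\theta\|_t=|R_t\theta|$, so that $|\theta|\le t^{-1/2}\|\theta\|_t$. The blocks of $v\in\R^{N_\theta}$ are $v_0,v_\sigma,v_1,\dots,v_L$.

\section{Model Assumptions and Estimators}\label{sec:model}

\subsection{Conditions for Hypo-Ellipticity}

Let $J_k=\partial_{x^{k-1}}\mu_k$. For $j\le k$ define
\[
J_{k,j}=J_kJ_{k-1}\cdots J_{j+1}\quad(J_{k,k}=I),\qquad B_k=J_{k,0}A,\qquad a_k=B_kB_k^\top .
\]
\begin{enumerate}[label=H\arabic*.,leftmargin=30pt]
\item The matrices $a_0,\dots,a_L$ are positive definite on $\R^N\times\Theta$, and their inverses have polynomial growth.
\item The derivatives $\partial_x^\alpha\partial_\theta^\gamma$ of $\mu=(\mu_0,\dots,\mu_L)$ and of $A$ exist and are continuous for all $\alpha$ and $|\gamma|\le2$. They have polynomial growth when $|\alpha|\le2$. The same derivatives of $\Lg^l\pi_k$, $1\le l\le k$, have polynomial growth when $|\alpha|\le4$.
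\item For every $\theta\in\Theta$ and every starting point, the solution of \eqref{eq:model} does not explode.
\end{enumerate}
Condition H1 is of H\"ormander type: it says that the noise reaches all of layer $k$ after $k$ brackets with the drift.

\subsection{A Gaussian Approximation and Its Information}

The two lemmas of this subsection are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:chain}
For $0\le j\le k\le L$, the function $\Lg^{k-j}\pi_k$ depends only on $x^j,\dots,x^L$ and $\beta_{j+1},\dots,\beta_L$. Moreover
\[
\partial_{x^j}\Lg^{k-j}\pi_k=J_{k,j},\qquad \partial_{\beta_j}\Lg^{k-j+1}\pi_k=J_{k,j}\,\partial_{\beta_j}\mu_j .
\]
\end{lemma}

Put $b_k=\Lg^{k+1}\pi_k$, and define the approximate mean and the standardised increment by
\[
\phi^k_t(x,\theta)=\sum_{l=0}^{k+1}\frac{t^l}{l!}\Lg^l\pi_k(x,\theta),\qquad m_t(x,y,\theta)=S_t^{-1}\{y-\phi_t(x,\theta)\}.
\]
By Lemma~\ref{lem:chain}, $\Lg^l\pi_k(X_s)$ has no martingale part for $l<k$, while $d\,\Lg^k\pi_k(X_s)=b_k\,ds+B_k\,dW_s$. Suppose that $X$ starts at $x$ and has parameter $\theta$. Repeated integration shows that $Y=m_t(x,X_t,\theta)$ has blocks
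\begin{equation}\label{eq:Y}
Y^k=t^{-1/2}\int_0^t\mathsf p_k(s)\bigl\{B_k(X_s)\,dW_s+(b_k(X_s)-b_k(x))\,ds\bigr\},\qquad \mathsf p_k(s)=\frac{(1-s/t)^k}{k!}.
\end{equation}
Freezing $X_s$ at $x$ gives a centred Gaussian vector $\hat Y$ with covariance $\Sigma(x,\theta)$, where
\begin{equation}\label{eq:Yhat}
\hat Y^k=t^{-1/2}\int_0^t\mathsf p_k(s)B_k(x)\,dW_s,\qquad \Sigma_{kl}=\frac{B_kB_l^\top}{k!\,l!\,(k+l+1)}.
\end{equation}

Let $\Psi_j$ be the $N\times N_j$ matrix whose $k$-th block is $J_{k,j}/(k-j+1)!$ for $k\ge j$ and zero for $k<j$. The leading part of the rescaled Gaussian score is the vector $z(x,m,\theta)\in\R^{N_\theta}$ with components
\[
z_{\beta_j}=(\Psi_j\partial_{\beta_j}\mu_j)^\top\Sigma^{-1}m,\qquad
z_{\sigma_i}=\tfrac12m^\top\Sigma^{-1}(\partial_{\sigma_i}\Sigma)\Sigma^{-1}m-\tfrac12\Tr(\Sigma^{-1}\partial_{\sigma_i}\Sigma).
\]
We write $\zeta_t(x,y,\theta)=z(x,m_t(x,y,\theta),\theta)$. The vector $z(x,\hat Y,\theta)$ is centred, and we denote its covariance matrix by $\mathcal I(x,\theta)$.

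Set $c_{00}=1$, $c_{k0}=0$ for $k\ge1$, and for $1\le j\le k$,
\[
c_{kj}=\frac{2\sqrt{2k+1}\,(k+j-1)!}{(j-1)!\,(k-j+1)!}\quad\text{if $k-j$ is even},\qquad c_{kj}=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:info}
Under H1 and H2, $\Sigma$ is invertible and $\Sigma^{-1}$ has polynomial growth. The blocks of $\mathcal I$ are $\mathcal I_{\beta_j\sigma}=0$ and
\begin{align*}
\mathcal I_{\beta_j\beta_{j'}}&=\sum_{k=\max(j,j')}^Lc_{kj}c_{kj'}\,(J_{k,j}\partial_{\beta_j}\mu_j)^\top a_k^{-1}(J_{k,j'}\partial_{\beta_{j'}}\mu_{j'}),\\
\mathcal I_{\sigma_i\sigma_{i'}}&=\frac12\sum_{k=0}^L\Tr\bigl(a_k^{-1}\partial_{\sigma_i}a_k\;a_k^{-1}\partial_{\sigma_{i'}}a_k\bigr).
\end{align*}
\end{lemma}

For $L\le2$ the matrix $\mathcal I$ is block diagonal, and $c_{11}^2=12$ and $c_{22}^2=720$ are the constants found in \cite{IB}.

\subsection{The Estimator}

\textbf{Step 1.} Let $\tilde\theta_n$ be a measurable minimiser over $\Theta$ of the least-squares contrast
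\[
\ell_n(\theta)=\sum_{i=1}^n\Bigl\{|m_\Delta(X_{t_{i-1}},X_{t_i},\theta)|^2+\bigl|\Delta^{-1}(X^0_{t_i}-X^0_{t_{i-1}})^{\otimes2}-a_0(X_{t_{i-1}},\theta)\bigr|^2\Bigr\},
\]
where $y^{\otimes2}=yy^\top$ and the matrix norm is that of Frobenius. Put $\tilde\Gamma_n=n^{-1}\sum_i\mathcal I(X_{t_{i-1}},\tilde\theta_n)$.

\smallskip\noindent\textbf{Step 2.} Let $g(x,y,\vartheta)$ be the Euclidean projection of $\zeta_\Delta(x,y,\vartheta)$ onto the closed ball of radius $\Delta^{-1/2}$ about the origin, and let
\begin{equation}\label{eq:F}
\mathbf F_n(\vartheta,\theta)=\frac1n\sum_{i=1}^n\Bigl\{g(X_{t_{i-1}},X_{t_i},\vartheta)-\int g(X_{t_{i-1}},y,\vartheta)\,P^\Delta_\theta(X_{t_{i-1}},dy)\Bigr\}.
\end{equation}
Starting from $\theta^{(0)}=\tilde\theta_n$, iterate
\begin{equation}\label{eq:iter}
\theta^{(j+1)}=\theta^{(j)}+R_\Delta^{-1}\tilde\Gamma_n^{-1}\mathbf F_n(\tilde\theta_n,\theta^{(j)}),
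\end{equation}
and set $\hat\theta_n=\theta^{(\lceil\log_2n\rceil)}$. If $\tilde\Gamma_n$ is singular or an iterate leaves $\Theta$, set $\hat\theta_n=\tilde\theta_n$.

The integral in \eqref{eq:F} is the mean of an explicit bounded continuous function after one step of the SDE, so it can be approximated by simulation. Neither transition densities nor their derivatives are needed.

\section{Asymptotic Properties of the Estimators}\label{sec:main}

The remaining conditions concern the true parameter.
\begin{enumerate}[label=H\arabic*.,leftmargin=30pt,start=4]
\item Under $\td$ the process is ergodic: there is a probability measure $\nu$ with finite moments such that $T^{-1}\int_0^Tf(X_s)\,ds\to\int f\,d\nu$ in probability, for every continuous $f$ of polynomial growth.
\item $\sup_{t\ge0}\E|X_t|^p<\infty$ for every $p\ge1$.
\item If $\theta\ne\td$ differs from $\td$ only in the block $\beta_k$, then $\mu_k(\cdot,\theta)\ne\mu_k(\cdot,\td)$ on a set of positive $\nu$-measure. The same holds for the block $\sigma$ and the function $a_0$. The matrix $\Gamma=\int\mathcal I(x,\td)\,\nu(dx)$ is invertible.
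\end{enumerate}

\begin{rem}\label{rem:hyp}
For $L\in\{1,2\}$, the assumptions of \cite{IB} with $p=2$ give H2, H4, H5, the positivity in H1 and the identifiability in H6, the last being read in terms of $AA^\top$. We have written out four requirements that are tacit there: the growth of $a_k^{-1}$, the invertibility of $\Gamma$, the existence of the process for each $\theta$, and the convexity of $\Theta$. We assume no Lipschitz condition, no mixing rate, and no moment bound under $\theta\ne\td$.
\end{rem}

Write $\zeta_i=\zeta_\Delta(X_{t_{i-1}},X_{t_i},\td)$ and
\[
\mathbf Z_n=n^{-1/2}\sum_{i=1}^n(\zeta_i-\E_{i-1}\zeta_i).
\]
By the Markov property, $\mathbf Z_n$ is a function of the observations.

\begin{theorem}[Consistency]\label{thm:cons}
Under H1--H6 and \eqref{eq:regime}, $\|\tilde\theta_n-\td\|_\Delta=O_\Pb(\Delta_n+n^{-1/2})$. In particular, $\tilde\theta_n\to\td$ and $\tilde\Gamma_n\to\Gamma$ in probability.
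\end{theorem}

\begin{theorem}[CLT]\label{thm:clt}
Under H1--H6 and \eqref{eq:regime}, with no further condition on $\Delta_n$,
\[
\sqrt n\,R_\Delta(\hat\theta_n-\td)=\Gamma^{-1}\mathbf Z_n+o_\Pb(1)\ \xrightarrow{\ d\ }\ \mathcal N(0,\Gamma^{-1}).
\]
This remains true if the values of $\mathbf F_n$ in \eqref{eq:iter} are computed with errors whose maximum is $o_\Pb(n^{-1/2})$.
\end{theorem}

Let $\Pb^n_\theta$ be the law of $(X_{t_0},\dots,X_{t_n})$ and put $\theta_n(u)=\td+n^{-1/2}R_\Delta^{-1}u$. A likelihood ratio means the density of the absolutely continuous part.

\begin{theorem}[LAN]\label{thm:lan}
Under H1--H5 and \eqref{eq:regime}, $\mathbf Z_n\xrightarrow{d}\mathcal N(0,\Gamma)$, and for every bounded sequence $u_n$,
\[
\log\frac{d\Pb^n_{\theta_n(u_n)}}{d\Pb^n_{\td}}=u_n^\top\mathbf Z_n-\tfrac12u_n^\top\Gamma u_n+o_\Pb(1).
\]
\end{theorem}

\begin{cor}[Efficiency]\label{cor:eff}
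Assume H1--H6 and \eqref{eq:regime}. Let $l\ge0$ be continuous, with convex and symmetric sublevel sets. Every sequence of estimators $T_n$ satisfies
\[
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|u|\le c}\E_{\theta_n(u)}\,l\bigl(\sqrt nR_\Delta(T_n-\theta_n(u))\bigr)\ \ge\ \int l\,d\mathcal N(0,\Gamma^{-1}).
\]
If $l$ is bounded, equality holds for $T_n=\hat\theta_n$.
\end{cor}

\begin{cor}[Closed form for polynomial designs]\label{cor:closed}
Let $p\ge2$ and $k_p=2L+\lceil p/2\rceil$. Assume H1--H6, \eqref{eq:regime} and $n\Delta_n^p\to0$, and suppose that the $x$-derivatives of $\mu$ and $A$ up to order $2k_p$ have polynomial growth. Then Theorem~\ref{thm:clt} holds with the integral in \eqref{eq:F} replaced by
\[
\sum_{l=0}^{k_p}\frac{\Delta^l}{l!}\,\Lg_\theta^l\bigl[\zeta_\Delta(x,\cdot,\vartheta)\bigr](x),\qquad x=X_{t_{i-1}}.
\]
\end{cor}

\begin{rem}
The condition $n\Delta_n\to\infty$ cannot be dropped when $\beta_0$ is present. By Girsanov's theorem, changing $\beta_0$ gives an equivalent law on any bounded time interval, so no consistent estimator exists if $n\Delta_n$ stays bounded.
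\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Generalised Langevin Equation}
Consider
\[
dq_t=p_t\,dt,\qquad dp_t=(-U'(q_t)+\lambda s_t)\,dt,\qquad ds_t=(-\lambda p_t-\alpha s_t)\,dt+\sigma\,dW_t,
\]
with $U(q)=(q^2-D)^2/4$. This model is simulated in \cite{IB}, although $\lambda$ occurs in two drifts and the theorem there assumes separate parameters. It is of the form \eqref{eq:model} with $X=(s,p,q)$, $\beta_0=\alpha$, $\beta_1=(D,\lambda)$ and $\beta_2$ empty. Here $a_0=\sigma^2$ and $a_1=a_2=\lambda^2\sigma^2$, so H1 and H2 hold when $\lambda$ and $\sigma$ are bounded away from zero. Under H3--H6, the pair $(D,\lambda)$ is estimated efficiently at rate $\sqrt{n/\Delta_n}$ for every design.

\subsection{Three Smooth Layers}
Let $L=3$ with scalar layers. Since $c_{31}=2\sqrt7$ and $c_{33}=120\sqrt7$, Lemma~\ref{lem:info} gives, for scalar $\beta_1$ and $\beta_3$,
\[
\mathcal I_{\beta_1\beta_1}=\frac{40(\partial_{\beta_1}\mu_1)^2}{a_1},\qquad
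\mathcal I_{\beta_1\beta_3}=\frac{1680\,\partial_{\beta_1}\mu_1\,\partial_{\beta_3}\mu_3}{J_3J_2\,a_1},\qquad
\mathcal I_{\beta_3\beta_3}=\frac{100800(\partial_{\beta_3}\mu_3)^2}{a_3}.
\]
Observing the third smooth layer thus raises the constant for $\beta_1$ from $12$ to $40$. Efficient estimators of $\beta_1$ and $\beta_3$ are in general asymptotically correlated, although their rates differ.

\section{Proof of Main Results}\label{sec:pf}

We assume H1--H5 and \eqref{eq:regime} throughout, and H6 wherever the estimators are involved. By H5, the variables $C_i$ are bounded in every $L^p$. The routine Lemmas~\ref{lem:bounds}--\ref{lem:chaining} are stated and proved in Appendix~\ref{app:A}.

\subsection{A Refined Observation Scheme}

Choose $K_0\ge1$ such that $|\mu|+|\partial_x\mu|+|A|^2+|\partial_xA|^2\le C\jb x^{K_0}$, and set
\[
M=2L+1,\qquad K=(2M+1)K_0 .
\]
The following expansion is the main analytic step. It is proved in Appendix~\ref{app:B} and uses only H1--H3.

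\begin{prop}\label{prop:key}
Let $0<t\le h\le1$ and $\kappa\in\{0,K\}$. Start $X$ at $x$ with parameter $\theta\in\Theta$, and put
\[
\Lambda_s=\int_0^s\{r(h-r)\}^M\jb{X_r}^K\,dr,\qquad G=e^{-\Lambda_t}\jb{X_t}^\kappa .
\]
The measure $\E_\theta[G;X_t\in dy]$ has a density $q_\theta=q_\theta^{t,h,\kappa}(x,\cdot)$. With $v=R_t(\theta-\td)$, and for every $p\ge0$,
\begin{equation}\label{eq:key1}
\int\jb{m_t(x,y,\theta)}^p\,q_\theta(y)\,dy\le C_x,\qquad \bigl\|\sqrt{q_\theta}-\sqrt{q_\td}\bigr\|_{L^2}\le C_x|v| .
\end{equation}
If $|v|\le1$, then
\begin{equation}\label{eq:key2}
\Bigl\|\sqrt{q_\theta}-\sqrt{q_\td}-\tfrac12v^\top\zeta_t(x,\cdot,\td)\sqrt{q_\td}\Bigr\|_{L^2}\le C_x|v|\bigl(t^{1/2}+|v|^{1/2}+|\theta-\td|\bigr).
\end{equation}
\end{prop}

Take a unit-rate Poisson random measure on $[0,\infty)^2$, independent of $W$, and include it in the filtration. Set $\tau_0=0$. Given $\tau_j\in[t_{i-1},t_i)$, let $\tau_{j+1}$ be the first $s\in(\tau_j,t_i)$ at which there is an atom $(s,y)$ with
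\[
y\le\{(s-\tau_j)(t_i-s)\}^M\jb{X_s}^K,
\]
and let $\tau_{j+1}=t_i$ if there is no such $s$. The $\tau_j$ that are not grid points are called \emph{extra times}. Since $X$ is continuous, there are finitely many in each bounded interval, whatever $\theta$ and the starting point.

Write $h=t_i-\tau_j$ and $x=X_{\tau_j}$. Given $\F_{\tau_j}$, the pair $(\tau_{j+1}-\tau_j,X_{\tau_{j+1}})$ has a density $\kk_\theta=\kk^\circ_\theta+\kk^\times_\theta$ with respect to $(\text{Dirac mass at }h+dt)\otimes dy$ on $(0,h]\times\R^N$, namely
\[
\kk^\circ_\theta(t,y)=1_{\{t=h\}}\,q^{h,h,0}_\theta(x,y),\qquad \kk^\times_\theta(t,y)=1_{\{t<h\}}\{t(h-t)\}^Mq^{t,h,K}_\theta(x,y).
\]

In the rest of Section~\ref{sec:pf}, $v=R_\Delta(\theta-\td)$. For $t\le\Delta$ we have $\|\theta-\td\|_t\le t^{-L}|v|$. Also $\int_0^h\{t(h-t)\}^Mt^{-2L}dt\le h^2$. Hence \eqref{eq:key1} and the Cauchy--Schwarz inequality give
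\begin{gather}
\bigl\|\sqrt{\kk_\theta}-\sqrt{\kk_\td}\bigr\|_{L^2}\le C_xh^{-L}|v|,\qquad \|\kk_\theta-\kk_\td\|_{L^1}\le C_xh^{-L}|v|,\label{eq:k1}\\
\Bigl\|\sqrt{\kk^\times_\theta}-\sqrt{\kk^\times_\td}\Bigr\|_{L^2}\le C_xh|v|,\qquad \|\kk^\times_\theta-\kk^\times_\td\|_{L^1}\le C_xh^2|v|.\label{eq:k2}
\end{gather}

On $(t_{i-1},t_i)$, the intensity of the extra times is at most $\Delta^M(t_i-s)^M\jb{X_s}^K$. By the compensation formula and H5, for any fixed $p\ge0$,
\begin{equation}\label{eq:Ups}
\Upsilon_i=\sum_{j:\,t_{i-1}<\tau_j<t_i}(t_i-\tau_j)^{-2L}\jb{X_{\tau_j}}^p\qquad\text{satisfies}\qquad \E\Upsilon_i\le C\Delta^2 .
\end{equation}
We fix $p$ at least as large as twice the exponent of $\jb x$ in \eqref{eq:k1}.

Let $O_i$ be the event that $(t_{i-1},t_i)$ contains no extra time. Then $\Pb(O_i^c)\le C\Delta^2$, and
\begin{equation}\label{eq:O}
\max_i\|\zeta_i1_{O_i}-\zeta_i\|_4\to0
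\end{equation}
by H\"older's inequality and Lemma~\ref{lem:lln}. We can now linearise the true transition kernel at $\td$.

\begin{lemma}\label{lem:lin}
There are $\F_{t_{i-1}}$-measurable $V_i\ge0$ with $\E V_i\le C$ such that the following holds. Let $x=X_{t_{i-1}}$ and $q=q^{\Delta,\Delta,0}_\td(x,\cdot)$. For all $\theta\in\Theta$ with $|v|\le1$ and all bounded Borel $f$,
\begin{multline*}
\Bigl|P^\Delta_\theta f(x)-P^\Delta_\td f(x)-\int f\,v^\top\zeta_\Delta(x,\cdot,\td)\,q\,dy\Bigr|\\
\le V_i|v|\,\|f\|_\infty(|v|+\Delta^2)+C_i|v|\Bigl(\int f^2q\,dy\Bigr)^{1/2}\bigl(\Delta^{1/2}+|v|^{1/2}+|\theta-\td|\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\mathsf D(h,x)\le2$ be the total variation norm of $P^h_\theta(x,\cdot)-P^h_\td(x,\cdot)$. The strong Markov property gives
\[
P^h_\theta f(x)=\int\kk^\circ_\theta(h,y)f(y)\,dy+\iint\kk^\times_\theta(t,y)\,P^{h-t}_\theta f(y)\,dy\,dt .
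\]
Subtracting the same identity at $\td$, we obtain
\begin{equation}\label{eq:tv}
\bigl\|P^h_\theta(x,\cdot)-P^h_\td(x,\cdot)-(\kk^\circ_\theta-\kk^\circ_\td)\bigr\|_{\rm TV}\le\|\kk^\times_\theta-\kk^\times_\td\|_{L^1}+\iint\kk^\times_\td(t,y)\,\mathsf D(h-t,y)\,dy\,dt .
\end{equation}
In particular, $\mathsf D(h,x)$ is at most $\|\kk_\theta-\kk_\td\|_{L^1}$ plus the last integral.

Take $h=\Delta$ in \eqref{eq:tv} and substitute this bound for $\mathsf D$ repeatedly. After $j$ substitutions the remainder is at most twice the probability, under $\td$, of more than $j$ extra times, which tends to zero. By \eqref{eq:k1} and \eqref{eq:k2}, the left side of \eqref{eq:tv} is therefore at most $|v|(C_i\Delta^2+C\,\E_{i-1}\Upsilon_i)$. Only expectations under $\td$ enter this bound.

Finally, let $q_\theta=q_\theta^{\Delta,\Delta,0}(x,\cdot)$ and write
\[
q_\theta-q=(\sqrt{q_\theta}-\sqrt q)^2+2\sqrt q\,(\sqrt{q_\theta}-\sqrt q).
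\]
Apply \eqref{eq:key1} to the first term and \eqref{eq:key2} to the second. The lemma follows with $V_i=C_i+C\Delta^{-2}\E_{i-1}\Upsilon_i$, by \eqref{eq:Ups}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons} (Consistency)}

Write $\ell_n(\theta)=\sum_i|\varepsilon_i-\mathsf d_i(\theta)|^2$. Here $\varepsilon_i$ is the pair of residuals at $\td$ and, with $x=X_{t_{i-1}}$,
\[
\mathsf d_i(\theta)=\bigl(S_\Delta^{-1}\{\phi_\Delta(x,\theta)-\phi_\Delta(x,\td)\},\ a_0(x,\theta)-a_0(x,\td)\bigr).
\]
Let $|\cdot|_n$ denote the root mean square over $1\le i\le n$, functions of $x$ being evaluated at $X_{t_{i-1}}$. Put $\alpha_n=\Delta+n^{-1/2}$.

\smallskip\noindent\textbf{Step 1.} We show that, with probability tending to one,
\begin{equation}\label{eq:curv}
|v|\le C\,|\mathsf d(\theta)|_n\qquad\text{for all }\theta\in\Theta .
\end{equation}
Let $\theta^{[k]}$, respectively $\theta^{[\sigma]}$, be $\td$ with its block $\beta_k$, respectively $\sigma$, taken from $\theta$. There is $c>0$ such that, with probability tending to one and for all $\theta$,
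\begin{equation}\label{eq:blocks}
|\mu_k(\cdot,\theta^{[k]})-\mu_k(\cdot,\td)|_n\ge c|\beta_k-\beta_k^\dagger|,\qquad |a_0(\cdot,\theta^{[\sigma]})-a_0(\cdot,\td)|_n\ge c|\sigma-\sigma^\dagger| .
\end{equation}
To see this, note that the Gram matrices of $\partial_{\beta_k}\mu_k$ and $\partial_\sigma a_0$ in $L^2(\nu)$ are positive definite at $\td$. Indeed, a null vector would be a null vector of $\Gamma$, by Lemma~\ref{lem:info} and $a_k=J_{k,0}a_0J_{k,0}^\top$. A second-order Taylor expansion and Lemma~\ref{lem:lln}(a) then give \eqref{eq:blocks} when the block lies in a small fixed ball about its true value. Outside that ball, \eqref{eq:blocks} follows from H6, compactness and Lemma~\ref{lem:lln}(a).

Now use Lemma~\ref{lem:bounds}(a), together with $|a_0(x,\theta)-a_0(x,\theta^{[\sigma]})|\le C_x\Delta^{1/2}|v|$. With probability tending to one,
\[
c|v_k|\le|\mathsf d(\theta)|_n+C\sum_{j<k}|v_j|+C\Delta^{1/2}|v|,\qquad c|v_\sigma|\le|\mathsf d(\theta)|_n+C\Delta^{1/2}|v| .
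\]
Induction on $k$ gives $|v|\le C|\mathsf d(\theta)|_n+C\Delta^{1/2}|v|$, and \eqref{eq:curv} follows.

\smallskip\noindent\textbf{Step 2.} We have $\|\varepsilon_i\|_p\le C$ and $\|\E_{i-1}\varepsilon_i\|_p\le C\Delta$. For the first residual this follows from \eqref{eq:Y} and \eqref{eq:incr}. For the second, use \eqref{eq:incr} and apply It\^o's formula twice to $y\mapsto(y^0-x^0)^{\otimes2}$, whose image under $\Lg$ equals $a_0(x)$ at $y=x$.

By Lemma~\ref{lem:bounds}(a), $|\mathsf d_i(\theta)-\mathsf d_i(\theta')|\le C_i\|\theta-\theta'\|_\Delta$. Burkholder's inequality shows that the field $n^{-1/2}\sum_i(\varepsilon_i-\E_{i-1}\varepsilon_i)\cdot\mathsf d_i(\theta)$ has $L^p$-increments at most $C\|\theta-\theta'\|_\Delta$. Lemma~\ref{lem:chaining} now gives, for all $s>0$,
\begin{equation}\label{eq:noise}
\E\sup_{\|\theta-\td\|_\Delta\le s}\Bigl|\frac1n\sum_i\varepsilon_i\cdot\mathsf d_i(\theta)\Bigr|\le Cs\,\alpha_n .
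\end{equation}

\smallskip\noindent\textbf{Step 3.} Since $\ell_n(\tilde\theta_n)\le\ell_n(\td)$, we have $|\mathsf d(\tilde\theta_n)|_n^2\le2n^{-1}\sum_i\varepsilon_i\cdot\mathsf d_i(\tilde\theta_n)$. Suppose that \eqref{eq:curv} holds and that $2^j\alpha_n<\|\tilde\theta_n-\td\|_\Delta\le2^{j+1}\alpha_n$. Then the supremum in \eqref{eq:noise}, with $s=2^{j+1}\alpha_n$, is at least $4^j\alpha_n^2/C$. By Markov's inequality this has probability at most $C2^{-j}$. Summing over $j\ge j_0$ and letting $j_0\to\infty$ proves the rate.

Finally, $|\tilde\theta_n-\td|=O_\Pb(\Delta^{-1/2}\alpha_n)=o_\Pb(1)$, and $\tilde\Gamma_n\to\Gamma$ by Lemma~\ref{lem:lln}(a).\qed

\subsection{Proof of Theorem~\ref{thm:clt} (CLT)}\label{sec:pfclt}

Let $r_n=(\alpha_n\Delta^{1/2})^{1/2}$, so that $\alpha_n/r_n=r_n\Delta^{-1/2}\to0$. Let $\mathcal U_n=\{\theta:\|\theta-\td\|_\Delta\le r_n\}$. On this set $|\theta-\td|\le r_n\Delta^{-1/2}$, so $\mathcal U_n\subset\Theta$ for large $n$. By Theorem~\ref{thm:cons}, $\Pb(\tilde\theta_n\in\mathcal U_n)\to1$.

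Write $g_i(\vartheta)=g(X_{t_{i-1}},X_{t_i},\vartheta)$. The projection onto a ball is $1$-Lipschitz, so Lemmas~\ref{lem:bounds}(c) and \ref{lem:lln}(b) give, for $\vartheta,\vartheta'\in\mathcal U_n$,
\begin{equation}\label{eq:g}
|g_i(\vartheta)-g_i(\vartheta')|\le\Xi_i\,\Delta^{-1/2}\|\vartheta-\vartheta'\|_\Delta,\qquad |g_i(\td)-\zeta_i|\le\Delta^{1/2}|\zeta_i|^2,
\end{equation}
where the $\Xi_i$ are bounded in every $L^p$.

\smallskip\noindent\textbf{Step 1.} The field $\sqrt n\,\mathbf F_n(\cdot,\td)$ is a normalised sum of martingale differences. By \eqref{eq:g}, Burkholder's inequality and Lemma~\ref{lem:chaining},
\begin{equation}\label{eq:c1}
\sup_{\vartheta\in\mathcal U_n}\bigl|\sqrt n\,\mathbf F_n(\vartheta,\td)-\mathbf Z_n\bigr|=O_\Pb(r_n\Delta^{-1/2}+\Delta^{1/2})=o_\Pb(1).
\end{equation}

\smallskip\noindent\textbf{Step 2.} Apply Lemma~\ref{lem:lin} to the components $f$ of $g(X_{t_{i-1}},\cdot,\vartheta)$. We have $\|f\|_\infty\le\Delta^{-1/2}$, and $\int f^2q\,dy\le C_i$ by \eqref{eq:key1} and Lemma~\ref{lem:bounds}(c). Uniformly in $\vartheta,\theta\in\mathcal U_n$, the average over $i$ of the error terms is therefore
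\[
|v|\;O_\Pb\bigl(r_n\Delta^{-1/2}+\Delta^{1/2}+r_n^{1/2}\bigr)=|v|\,o_\Pb(1).
\]
The average of the main terms is $n^{-1}\sum_i\E_{i-1}[g_i(\vartheta)\zeta_i^\top1_{O_i}]\,v$. By \eqref{eq:g}, \eqref{eq:O} and Lemma~\ref{lem:lln}(b), the matrix here converges to $\Gamma$ in probability, uniformly in $\vartheta\in\mathcal U_n$. Thus
\begin{equation}\label{eq:c2}
\mathbf F_n(\vartheta,\theta)=\mathbf F_n(\vartheta,\td)-\Gamma v+|v|\,o_\Pb(1)\qquad\text{uniformly in }\vartheta,\theta\in\mathcal U_n .
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $v^{(j)}=R_\Delta(\theta^{(j)}-\td)$ and $\bar v_n=n^{-1/2}\Gamma^{-1}\mathbf Z_n$. Insert \eqref{eq:c1}, \eqref{eq:c2} and $\tilde\Gamma_n\to\Gamma$ into \eqref{eq:iter}. We obtain $\eta_n=o_\Pb(1)$, not depending on $j$, such that
\begin{equation}\label{eq:contr}
|v^{(j+1)}-\bar v_n|\le\eta_n\bigl(|v^{(j)}|+n^{-1/2}\bigr)\qquad\text{whenever }\tilde\theta_n,\theta^{(j)}\in\mathcal U_n .
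\end{equation}
Numerical errors of size $o_\Pb(n^{-1/2})$ are absorbed in $\eta_n$. They matter only at arguments in $\mathcal U_n$.

With probability tending to one, $\tilde\theta_n\in\mathcal U_n$, $\eta_n\le\frac12$ and $|\bar v_n|+n^{-1/2}\le r_n/2$. On this event, induction shows that all iterates lie in $\mathcal U_n$ and that
\[
|v^{(j)}|\le2(|\bar v_n|+n^{-1/2})+2^{-j}r_n .
\]
For $j=\lceil\log_2n\rceil-1$ the right side is $O_\Pb(n^{-1/2})$. One more use of \eqref{eq:contr} gives $\sqrt nR_\Delta(\hat\theta_n-\td)=\Gamma^{-1}\mathbf Z_n+o_\Pb(1)$, and Lemma~\ref{lem:lln}(b) completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lan} (LAN)}

The convergence of $\mathbf Z_n$ is part of Lemma~\ref{lem:lln}. By passing to subsequences we may assume that $u_n\to u$. Put $\theta=\theta_n(u_n)$, so that $v=u_n/\sqrt n$ and $|\theta-\td|\le C(n\Delta)^{-1/2}$.

\smallskip\noindent\textbf{Step 1: the refined experiment.}
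Suppose that all pairs $(\tau_j,X_{\tau_j})$ with $\tau_j\le t_n$ are observed. Sums over $j$ run over these steps, and $\E^{j-1}$ denotes conditioning on $\F_{\tau_{j-1}}$. Let $\kk_j$ and $\kk'_j$ be the conditional densities of step $j$ under $\td$ and $\theta$.

The likelihood ratio is $\bar{\mathsf L}_n=\prod_j(1+\xi_j)^2$, where $\xi_j=(\kk'_j/\kk_j)^{1/2}-1$ is evaluated at the observed step. With $\mathsf H_j=\|\sqrt{\kk_j'}-\sqrt{\kk_j}\|_{L^2}$ we have $\E^{j-1}\xi_j=-\mathsf H_j^2/2$.

Let $\eta_j=\frac12v^\top\zeta_i$ if step $j$ goes from $t_{i-1}$ directly to $t_i$, and $\eta_j=0$ otherwise. Regarding $\eta_j$ as a function of the step, put
\[
\varrho_j=\bigl\|\sqrt{\kk_j'}-\sqrt{\kk_j}-\eta_j\sqrt{\kk_j}\bigr\|_{L^2}.
\]
For steps that start at a grid point we use \eqref{eq:key2} and \eqref{eq:k2}. For steps that start at an extra time we use \eqref{eq:k1} and \eqref{eq:Ups}. This gives
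\begin{equation}\label{eq:rho}
\E\sum_j\varrho_j^2\le Cn|v|^2\bigl(\Delta+|v|+|\theta-\td|^2\bigr)\to0 .
\end{equation}

By \eqref{eq:O} and Lemma~\ref{lem:lln}(b),
\[
\sum_j(\eta_j-\E^{j-1}\eta_j)=\tfrac12u^\top\mathbf Z_n+o_\Pb(1),\qquad \max_j|\eta_j|=o_\Pb(1),
\]
and both $\sum_j\eta_j^2$ and $\sum_j\E^{j-1}\eta_j^2$ converge in probability to $\frac14u^\top\Gamma u$. Moreover
\[
\E^{j-1}(\xi_j-\eta_j)^2\le\varrho_j^2,\qquad \bigl|\mathsf H_j-(\E^{j-1}\eta_j^2)^{1/2}\bigr|\le\varrho_j .
\]
By \eqref{eq:rho}, orthogonality of martingale differences and the triangle inequality in $\ell^2$, the four limits above still hold with $\xi_j$ in place of $\eta_j$ and $\mathsf H_j^2$ in place of $\E^{j-1}\eta_j^2$. Consequently
\[
\log\bar{\mathsf L}_n=2\sum_j(\xi_j-\E^{j-1}\xi_j)-\sum_j\mathsf H_j^2-(1+o_\Pb(1))\sum_j\xi_j^2=\log\Pi_n+o_\Pb(1),
\]
where $\Pi_n=\exp(u^\top\mathbf Z_n-\frac12u^\top\Gamma u)$.

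\smallskip\noindent\textbf{Step 2: removing the extra times.}
Let $\mathcal X_n=\sigma(X_{t_0},\dots,X_{t_n})$ and let $\mathsf L_n$ be the likelihood ratio of the original experiment. Then $\mathsf L_n\ge\E[\bar{\mathsf L}_n|\mathcal X_n]$ and $\E\mathsf L_n\le1$. The variable $\Pi_n$ is $\mathcal X_n$-measurable, and it converges in law to a positive variable $\Pi$ with mean one.

For $c>0$, Jensen's inequality and bounded convergence give
\[
\E(\Pi_n\wedge c-\mathsf L_n)^+\le\E(\Pi_n\wedge c-\bar{\mathsf L}_n)^+\to0 .
\]
Hence $\limsup_n\E|\mathsf L_n-\Pi_n\wedge c|\le1-\E(\Pi\wedge c)$. Letting $c\to\infty$ shows that $\mathsf L_n-\Pi_n\to0$ in probability. Since $\log\Pi_n$ is tight, $\log\mathsf L_n=\log\Pi_n+o_\Pb(1)$.\qed

\subsection{Proof of the Corollaries}

\emph{Corollary~\ref{cor:eff}.} The inequality is the H\'ajek--Le Cam minimax theorem \cite[Theorem~3.11.5]{VW}, which holds in any LAN sequence of experiments. By Theorems~\ref{thm:clt} and \ref{thm:lan} and Le Cam's third lemma, $\sqrt nR_\Delta(\hat\theta_n-\theta_n(u_n))$ converges in law to $\mathcal N(0,\Gamma^{-1})$ under $\theta_n(u_n)$, for every convergent sequence $u_n$. This gives equality for bounded $l$.\qed

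\smallskip\noindent\emph{Corollary~\ref{cor:closed}.} Fix $x$ and $\vartheta,\theta\in\mathcal U_n$, and start $X$ at $x$ with parameter $\theta$. Let $\chi$ be smooth, equal to one on the unit ball and zero outside the ball of radius two. Put $f=\chi(\cdot-x)\,\zeta_\Delta(x,\cdot,\vartheta)$. Since $\zeta_\Delta(x,\cdot,\vartheta)$ is a quadratic polynomial, $f$ and its derivatives up to any fixed order are bounded by $C_x\Delta^{-2L-1}$. By Dynkin's formula, $P^\Delta_\theta f(x)$ differs from the sum in the corollary by at most $C_x\Delta^{k_p-2L}$.

Let $\tau$ be the exit time from the unit ball about $x$. Apply the Burkholder--Davis--Gundy inequality to the SDE and to \eqref{eq:Y}, both stopped at $\tau$, and use Lemma~\ref{lem:bounds}(a). For every $p'$ we get
\[
\Pb_\theta(\tau\le\Delta)\le C_x\Delta^{p'},\qquad \E_\theta\bigl[|\zeta_\Delta(x,X_\Delta,\vartheta)|^{2p'};\tau>\Delta\bigr]\le C_x .
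\]
So $f(X_\Delta)=g(x,X_\Delta,\vartheta)$ outside an event of probability at most $C_x\Delta^{p'}$. Taking $p'$ large, the error in $\mathbf F_n$ is $O_\Pb(\Delta^{k_p-2L})=o_\Pb(n^{-1/2})$, uniformly on $\mathcal U_n^2$. Step~3 of Section~\ref{sec:pfclt} therefore applies.\qed

\section{Conclusions}\label{sec:concl}

For completely observed chains of any length, we have identified the optimal rates and covariance and attained them for every design with $\Delta_n\to0$ and $n\Delta_n\to\infty$. Three questions lie outside our results.
\begin{enumerate}
\item \emph{Computation.} For designs slower than every power of $n$, the estimator is not in closed form. Theorem~\ref{thm:clt} says what accuracy suffices in \eqref{eq:F}, but we have not analysed the cost of reaching it.
\item \emph{The exact maximum likelihood estimator.} Its analysis needs control of the likelihood over all of $\Theta$, whereas Theorem~\ref{thm:lan} is local.
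\item \emph{Partial observations.} Our arguments rely on the Markov property of the data, which is lost when only some layers are observed.
\end{enumerate}

\appendix

\section{Preliminaries}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:chain}}
We use downward induction on $j$. The dependence claim and the first identity are clear for $j=k$. Suppose that they hold for $F=\Lg^{k-j}\pi_k$. Then $\Lg F=\sum_{i\ge j}(\partial_{x^i}F)\mu_i$, plus a second-order term when $j=0$; that term is free of $\beta_0$. Only the summand $J_{k,j}\mu_j$ involves $\beta_j$ or, when $j\ge1$, $x^{j-1}$. This gives the second identity for $j$, and the other two claims for $j-1$.\qed

\subsection{Proof of Lemma~\ref{lem:info}}
Let $e_k(u)=\sqrt{2k+1}\,P_k(2u-1)$ be the orthonormal Legendre polynomials on $[0,1]$. Let $T$ be the block lower triangular matrix with $T_{kl}=e_k^{(l)}(0)J_{k,l}$ for $l\le k$. It is invertible, has polynomial growth, and does not depend on $\sigma$. Since $J_{k,l}B_l=B_k$, Taylor's formula for $e_k$ gives
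\[
(T\Sigma T^\top)_{kk'}=B_kB_{k'}^\top\int_0^1e_ke_{k'}\,du=1_{\{k=k'\}}a_k,\qquad (T\Psi_j)_k=J_{k,j}\int_0^1e_k^{(j)}\,du\quad(k\ge j).
\]
The last integral equals $c_{kj}$, because
\[
e_k^{(i)}(1)=(-1)^{k+i}e_k^{(i)}(0)=\sqrt{2k+1}\,\frac{(k+i)!}{i!\,(k-i)!}.
\]
In particular $\Sigma^{-1}=T^\top\Diag(a_0^{-1},\dots,a_L^{-1})T$, which has polynomial growth. The Gaussian moment formulae give $\mathcal I_{\beta_j\sigma}=0$ and
\[
\mathcal I_{\beta_j\beta_{j'}}=(\Psi_j\partial_{\beta_j}\mu_j)^\top\Sigma^{-1}\Psi_{j'}\partial_{\beta_{j'}}\mu_{j'},\qquad
\mathcal I_{\sigma_i\sigma_{i'}}=\tfrac12\Tr(\Sigma^{-1}\partial_{\sigma_i}\Sigma\;\Sigma^{-1}\partial_{\sigma_{i'}}\Sigma).
\]
Substituting the expressions for $\Sigma^{-1}$ and $T\Psi_j$ completes the proof.\qed

\subsection{Three Auxiliary Results}

\begin{lemma}\label{lem:bounds}
Let $0<t\le1$, $\theta,\theta',\vartheta\in\Theta$ and $v=R_t(\theta-\theta')$.
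\begin{enumerate}[label=(\alph*)]
\item The vector $S_t^{-1}\{\phi_t(x,\theta)-\phi_t(x,\theta')\}$ has norm at most $C_x|v|$. Its $k$-th block differs from $t^{1/2-k}\{\mu_k(x,\theta^{[k]})-\mu_k(x,\theta')\}$ by at most $C_x(\sum_{j<k}|v_j|+t^{1/2}|v|)$. Here $\theta^{[k]}$ is $\theta'$ with its block $\beta_k$ taken from $\theta$.
\item $\bigl|S_t^{-1}\partial_\theta\phi_t(x,\vartheta)(\theta-\theta')-\sum_j(\Psi_j\partial_{\beta_j}\mu_j)(x,\vartheta)\,v_j\bigr|\le C_xt^{1/2}|v|$.
\item Suppose that $\|\theta-\td\|_t\le1$ and $\|\theta'-\td\|_t\le1$, and let $m=m_t(x,y,\td)$. Then $|\zeta_t(x,y,\theta)|\le C_x\jb m^2$ and
\[
|\zeta_t(x,y,\theta)-\zeta_t(x,y,\theta')|\le C_x\jb m^2\,(|v|+|\theta-\theta'|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$-th block of $S_t^{-1}\phi_t$ is the sum of the terms $t^{l-k-1/2}\Lg^l\pi_k/l!$, $0\le l\le k+1$. By Lemma~\ref{lem:chain}, $\beta_j$ enters the $l$-th term only if $l\ge1$ and $l+j-k-1\ge0$. Changing $\beta_j$ then contributes at most $C_xt^{l+j-k-1}|v_j|$. The block $\sigma$ enters only for $l=k+1$, and contributes at most $C_xt^{1/2}|v_\sigma|$.

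Hence all contributions are at most $C_xt^{1/2}|v|$, except those with $j=k+1-l$. Among these, $j=k$ occurs for $l=1$, and $j<k$ otherwise. This proves (a). The last identity of Lemma~\ref{lem:chain} identifies the exceptional terms with those in (b).

Part (c) follows from (a), since $z$ is a quadratic polynomial in $m$ whose coefficients and their $\theta$-derivatives have polynomial growth.
\end{proof}

By H5 and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:incr}
\|X_s-X_{s'}\|_p\le C|s-s'|^{1/2}\qquad\text{for }|s-s'|\le1 .
\end{equation}

\begin{lemma}\label{lem:lln}
Assume H1--H5 and \eqref{eq:regime}.
\begin{enumerate}[label=(\alph*)]
\item If $f$, $\partial_xf$ and $\partial_\theta f$ have polynomial growth, then $n^{-1}\sum_if(X_{t_{i-1}},\theta)\to\int f(x,\theta)\,\nu(dx)$ in probability, uniformly in $\theta$.
\item The variables $m_\Delta(X_{t_{i-1}},X_{t_i},\td)$ and $\zeta_i$ are bounded in every $L^p$. Both $n^{-1}\sum_i\E_{i-1}\zeta_i\zeta_i^\top$ and $n^{-1}\sum_i\zeta_i\zeta_i^\top$ converge to $\Gamma$ in probability. Moreover $n^{-1/2}\max_i|\zeta_i|=o_\Pb(1)$ and $\mathbf Z_n\xrightarrow{d}\mathcal N(0,\Gamma)$.
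\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:incr}, the average is within $C\Delta^{1/2}$ of $t_n^{-1}\int_0^{t_n}f(X_s,\theta)\,ds$ in $L^1$. So H4 gives pointwise convergence. The convergence is uniform because the averages are Lipschitz in $\theta$ with constant $O_\Pb(1)$.

(b) Let $\hat Y_i$ be the vector \eqref{eq:Yhat} for the interval $[t_{i-1},t_i]$, and let $\hat\zeta_i=z(X_{t_{i-1}},\hat Y_i,\td)$. By \eqref{eq:Y} and \eqref{eq:incr}, $\|m_\Delta(X_{t_{i-1}},X_{t_i},\td)-\hat Y_i\|_p\le C\Delta^{1/2}$. Hence $\|\zeta_i-\hat\zeta_i\|_p\le C\Delta^{1/2}$.

The $\hat\zeta_i$ are martingale differences, bounded in every $L^p$, with conditional covariances $\mathcal I(X_{t_{i-1}},\td)$. By orthogonality, $\|\mathbf Z_n-n^{-1/2}\sum_i\hat\zeta_i\|_2\le C\Delta^{1/2}$. The claims now follow from (a), the bound on fourth moments, and the martingale CLT \cite[Chapter~3]{HH}.
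\end{proof}

\begin{lemma}\label{lem:chaining}
Let $\mathbb M$ be a continuous random field on a subset of a ball of radius $s$, for some norm $\|\cdot\|$ on $\R^{N_\theta}$. Suppose that $\|\mathbb M(\theta)-\mathbb M(\theta')\|_p\le c\|\theta-\theta'\|$ for some $p>N_\theta$. Then $\|\sup_{\theta,\theta'}|\mathbb M(\theta)-\mathbb M(\theta')|\,\|_p\le Ccs$, where $C$ does not depend on the norm.
\end{lemma}

\begin{proof}
An $\epsilon$-separated subset of the ball has at most $(1+2s/\epsilon)^{N_\theta}$ points. Apply the chaining inequality \cite[Corollary~2.2.5]{VW} with the Young function $x^p$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{app:B}

Put $\theta_w=\td+w(\theta-\td)$ for $0\le w\le1$, and $v=R_t(\theta-\td)$. In this appendix the process and the coefficients are taken at $\theta_w$, and a dot denotes $d/dw$.

Let $D$ and $\delta$ be the Malliavin derivative and the Skorokhod integral over $\mathcal H=L^2([0,t];\R^d)$. For an $\R^N$-valued $F$ we view $DF$ as a linear map $\mathcal H\to\R^N$, with adjoint $DF^*$. From \cite[Section~1.3]{Nu} we use the duality between $D$ and $\delta$ and the rules
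\begin{equation}\label{eq:rules}
\delta(F\psi)=F\delta(\psi)-\langle DF,\psi\rangle_{\mathcal H},\qquad \E\,\delta(\psi)^2\le\E|\psi|^2+\E|D\psi|^2 .
\end{equation}

\subsection{Truncation}
Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to one on the unit ball and zero outside the ball of radius two. For $\rho\ge1$, let $X^\rho$ solve the SDE with coefficients $\chi(\cdot/\rho)\mu$ and $\chi(\cdot/\rho)A$, started at $x$. These coefficients obey the same polynomial bounds as $\mu$ and $A$, uniformly in $\rho$.

Define $\Lambda^\rho$ and $G^\rho$ from $X^\rho$. Define $Y^\rho$ by the right side of \eqref{eq:Y}, with $X^\rho$ in place of $X$ but with the \emph{original} functions $B_k$ and $b_k$. Put $Z^\rho=\phi_t(x,\theta_w)+S_tY^\rho$. Then
\begin{equation}\label{eq:agree}
(G^\rho,Z^\rho)=(G,X_t)\qquad\text{on }\{\textstyle\sup_{s\le t}|X_s|<\rho\}.
\end{equation}

For fixed $\rho$, the process $X^\rho$ is bounded and its coefficients are smooth in $x$ with compact support. So these variables are differentiable in $w$ in every $L^p$, they and their $w$-derivatives are smooth in the Malliavin sense, and all derivatives are obtained by formal differentiation \cite[Section~2.2]{Nu}. We drop the superscript $\rho$ until the last paragraph. No constant below depends on it.

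\subsection{Weighted Moment Bounds}
For a random variable $F$ with values in a Hilbert space, write $F=\Ow(\alpha)$ if
\[
\|e^{-\epsilon\Lambda_t}F\|_p\le C_x\,\alpha\qquad\text{for all }p\ge2\text{ and }\epsilon>0,
\]
where the constants may depend on $p$ and $\epsilon$. For an adapted process, $F_s=\Ow(\alpha)$ means the same with $\Lambda_s$ in place of $\Lambda_t$, uniformly in $s$. Write $F=\Ow_j(\alpha)$ if $F,DF,\dots,D^jF$ are all $\Ow(\alpha)$. By H\"older's inequality these orders multiply.

Let $\omega_s=s(h-s)$. For all $c,\epsilon>0$,
\begin{equation}\label{eq:tame}
c\jb y^{K_0}-\epsilon\,\omega_s^M\jb y^K\le C\omega_s^{-1/2},\qquad\text{and}\qquad\int_0^h\omega_s^{-1/2}\,ds=\pi .
\end{equation}
Indeed, the left side of the inequality is negative unless $\jb y^{K_0}\le(c/\epsilon)^{1/(2M)}\omega_s^{-1/2}$.

Apply It\^o's formula to $e^{-p\epsilon\Lambda_s}\jb{X_s}^p$, and then \eqref{eq:tame} and Gronwall's lemma. This gives $X_s=\Ow(1)$. Hence every function of $X_s$ with polynomial growth is $\Ow(1)$.

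\begin{lemma}\label{lem:linear}
Let $V$ solve $dV_s=(\mathsf a_sV_s+f_s)\,ds+\sum_j(\mathsf a^j_sV_s+f^j_s)\,dW^j_s$ on an interval $[s_0,s_1]\subset[0,t]$ of length at most $\ell$. Suppose that the coefficients are adapted and that $|\mathsf a_s|+|\mathsf a^j_s|^2\le C\jb{X_s}^{K_0}$. If $V_{s_0}=\Ow(\alpha)$, $f_s=\Ow(\alpha/\ell)$ and $f^j_s=\Ow(\alpha/\sqrt\ell)$, then $V_s=\Ow(\alpha)$.
\end{lemma}

\begin{proof}
Let a tilde denote multiplication by $e^{-\epsilon\Lambda_s}$. By It\^o's formula, \eqref{eq:tame} and Young's inequality, the drift of $|\tilde V_s|^p$ is at most
\[
C(\omega_s^{-1/2}+\ell^{-1})|\tilde V_s|^p+C\ell^{p-1}|\tilde f_s|^p+C\ell^{p/2-1}\sum_j|\tilde f^j_s|^p .
\]
Take expectations and apply Gronwall's lemma.
\end{proof}

The case $\mathsf a=\mathsf a^j=0$ gives $X_s-X_{s'}=\Ow((s-s')^{1/2})$ for $s'\le s$. Combined with the rule for differentiating an It\^o integral, it also shows that for $j\le2$ and adapted $F_s=\Ow_j(\alpha)$,
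\begin{equation}\label{eq:int}
\int_0^tF_s\,dW_s=\Ow_j(t^{1/2}\alpha),\qquad\int_0^tF_s\,ds=\Ow_j(t\alpha).
\end{equation}

The processes $D_rX_s$, $D_{r'}D_rX_s$, $\dot X_s$ and $D_r\dot X_s$ solve linear equations as in Lemma~\ref{lem:linear}, whose matrices are the $x$-derivatives of the truncated coefficients. We take $\ell=t$.
\begin{itemize}
\item For $D_rX_s$, and then for $D_{r'}D_rX_s$, the initial values and the forcing terms are $\Ow(1)$. So both processes are $\Ow(1)$.
\item For $\dot X_s$, the initial value is zero. The drift forcing is $\Ow(|\theta-\td|)$, hence $\Ow(t^{-1/2}|v|)$. The diffusion forcing is $\Ow(|v|)$, because $A$ is free of $\beta_0$. So $\dot X_s=\Ow(t^{1/2}|v|)$.
\item For $D_r\dot X_s$, the initial value is $\Ow(|v|)$ and the forcing terms have the same orders as for $\dot X_s$. So $D_r\dot X_s=\Ow(|v|)$.
\end{itemize}
Integrating over $r,r'\in[0,t]$, we obtain
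\begin{equation}\label{eq:X}
X_s-x=\Ow_2(t^{1/2}),\qquad\dot X_s=\Ow_1(t^{1/2}|v|).
\end{equation}

By H2 and \eqref{eq:X}, $B_k(X_s)-B_k(x)$ and $b_k(X_s)-b_k(x)$ are $\Ow_2(t^{1/2})$. Since $B_k$ is free of $\beta_0$ and $|\beta_j-\beta_j^\dagger|\le t^{1/2}|v|$ for $j\ge1$, we also have
\[
\frac d{dw}B_k(X_s)=\partial_\sigma B_k(x)\,v_\sigma+\Ow_1(t^{1/2}|v|),\qquad \frac d{dw}\{b_k(X_s)-b_k(x)\}=\Ow_1(|v|).
\]
Let $\hat Y'=(\partial_\sigma\hat Y)v_\sigma$ and $\bar U=\sum_j(\Psi_j\partial_{\beta_j}\mu_j)(x,\theta_w)\,v_j$. Then \eqref{eq:Y}, \eqref{eq:int} and Lemma~\ref{lem:bounds}(b) give
\begin{equation}\label{eq:YU}
Y=\hat Y+\Ow_2(t^{1/2}),\qquad U:=S_t^{-1}\dot Z=\bar U+\hat Y'+\Ow_1(t^{1/2}|v|).
\end{equation}
Finally, $\mathsf g=\log G$ satisfies $D\mathsf g=\Ow(t^{1/2})$ and $\dot{\mathsf g}=\Ow(t^{1/2}|v|)$, by \eqref{eq:X}.

\subsection{The Malliavin Matrix}
Let $\gamma=DY\,DY^*$. Fix $0<\eta\le1$ and put $t_\eta=(1-\eta)t$. For $r\in[t_\eta,t]$,
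\begin{align*}
t^{1/2}D_rY^k&=\mathsf p_k(r)B_k(X_r)+\int_r^t\mathsf p_k(s)\bigl\{\partial_xB_k(X_s)D_rX_s\,dW_s+\partial_xb_k(X_s)D_rX_s\,ds\bigr\}\\
&=\mathsf p_k(r)B_k(X_{t_\eta})+\Ow(\eta^{k+1/2}),
\end{align*}
by Lemma~\ref{lem:linear} and because $\mathsf p_k\le\eta^k$ on this interval. Integrating over $r\in[t_\eta,t]$ gives
\[
\gamma\ \ge\ S_\eta\bigl(\Sigma(X_{t_\eta})+\mathcal E_\eta\bigr)S_\eta,\qquad\mathcal E_\eta=\Ow(\eta^{1/2}).
\]
If $|\Sigma^{-1}(X_{t_\eta})|\,(|\mathcal E_\eta|+\eta)\le1$ in operator norm, it follows that $\gamma\ge\eta^{2L+2}I$. The left side of this condition is $\Ow(\eta^{1/2})$ by Lemma~\ref{lem:info}. Markov's inequality therefore gives, for all $p$ and $\epsilon$,
\[
\E\bigl[e^{-\epsilon\Lambda_t};\ \gamma\not\ge\eta^{2L+2}I\bigr]\le C_x\,\eta^{p/2}.
\]

Thus $\gamma$ is almost surely invertible and $\gamma^{-1}=\Ow(1)$. For fixed $\rho$ the variable $\Lambda_t$ is bounded, so $\gamma^{-1}$ has all moments. It is then Malliavin differentiable, with $D\gamma^{-1}=-\gamma^{-1}(D\gamma)\gamma^{-1}$, and $Z$ has a Lebesgue density \cite[Section~2.1]{Nu}. By \eqref{eq:YU}, $\gamma^{-1}=\Ow_1(1)$.

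\subsection{The Score}
We look for a field $\psi$ with $DY\psi=U$ whose divergence is close to the Gaussian score. Regress $\hat Y'$ on $\hat Y$, that is, write $\hat Y'=Q\hat Y+\xi$ with $Q=D\hat Y'D\hat Y^*\Sigma^{-1}$. Then
\[
D\xi\,D\hat Y^*=0,\qquad(\partial_\sigma\Sigma)v_\sigma=Q\Sigma+\Sigma Q^\top .
\]
Define
\[
\psi_0=D\hat Y^*\Sigma^{-1}(\bar U+\hat Y')-D\xi^*\Sigma^{-1}\hat Y,\qquad\psi_1=DY^*\gamma^{-1}(U-DY\psi_0).
\]
We have $\psi_0=\Ow_1(|v|)$ and $D\hat Y\psi_0=\bar U+\hat Y'$. So $\psi_1=\Ow_1(t^{1/2}|v|)$ by \eqref{eq:YU}, and $\psi=\psi_0+\psi_1$ satisfies $DZ\,\psi=\dot Z$. The second term of $\psi_0$ removes $\xi$ from the divergence: by \eqref{eq:rules},
\begin{equation}\label{eq:div}
\delta(\psi_0)=\hat Y^\top\Sigma^{-1}(\bar U+Q\hat Y)-\Tr Q=v^\top z(x,\hat Y,\theta_w).
\end{equation}

For $f\in C_c^\infty(\R^N)$, duality gives
\begin{equation}\label{eq:ibp}
\frac d{dw}\E[Gf(Z)]=\E[f(Z)\,\mathsf S],\qquad\mathsf S=\dot G+\delta(G\psi).
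\end{equation}
Write $G\psi_1=G^{1/2}\cdot G^{1/2}\psi_1$ and use \eqref{eq:rules} again:
\[
G^{-1/2}\mathsf S=G^{1/2}\bigl\{\delta(\psi_0)+\dot{\mathsf g}-\langle D\mathsf g,\psi_0+\tfrac12\psi_1\rangle_{\mathcal H}\bigr\}+\delta(G^{1/2}\psi_1).
\]
If $F=\Ow(\alpha)$, then $\|G^{1/2}F\|_2\le C_x\alpha$. The inequality in \eqref{eq:rules} therefore bounds the last term in $L^2$ by $C_xt^{1/2}|v|$. By \eqref{eq:div} and \eqref{eq:YU}, the expression in braces equals $v^\top z(x,Y,\theta_w)+\Ow(t^{1/2}|v|)$. Since $z(x,Y,\theta_w)=\zeta_t(x,Z,\theta_w)$, we conclude that
\begin{equation}\label{eq:score}
\E\bigl[G^{-1}\{\mathsf S-G\,v^\top\zeta_t(x,Z,\theta_w)\}^2\bigr]\le C_x\,t|v|^2 .
\end{equation}

\subsection{Completion of the Proof}
Let $q_w$ and $\dot q_w$ be the densities of $\E[G;Z\in dy]$ and $\E[\mathsf S;Z\in dy]$, and write $\zeta_w=\zeta_t(x,\cdot,\theta_w)$. Since $G>0$, we have $\dot q_w=0$ almost everywhere on $\{q_w=0\}$, where we read $0/0=0$.

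The first bound in \eqref{eq:key1} holds for every $q_w$, because $Y=\Ow(1)$. By \eqref{eq:score} and the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{eq:qdot}
\bigl\|\dot q_w/\sqrt{q_w}-v^\top\zeta_w\sqrt{q_w}\bigr\|_{L^2}\le C_xt^{1/2}|v|,\qquad\text{hence}\qquad\bigl\|\dot q_w/\sqrt{q_w}\bigr\|_{L^2}\le C_x|v| .
\end{equation}

By \eqref{eq:ibp}, $q_w=q_0+\int_0^w\dot q_{w'}\,dw'$ in $L^1$. So we may choose versions that are absolutely continuous in $w$ for almost every $y$. Apply the chain rule to $\sqrt{q_w+\epsilon}$ and let $\epsilon\to0$, which \eqref{eq:qdot} justifies. This gives
\[
\sqrt{q_w}-\sqrt{q_0}=\frac12\int_0^w\frac{\dot q_{w'}}{\sqrt{q_{w'}}}\,dw',\qquad\text{hence}\qquad\|\sqrt{q_w}-\sqrt{q_0}\|_{L^2}\le C_x|v| .
\]

Now let $|v|\le1$. By Lemma~\ref{lem:bounds}(a), all moments of $m_t(x,\cdot,\td)$ under $q_w$ are at most $C_x$. Lemma~\ref{lem:bounds}(c) and the Cauchy--Schwarz inequality then give
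\begin{gather*}
\|(\zeta_w-\zeta_0)\sqrt{q_w}\|_{L^2}\le C_x(|v|+|\theta-\td|),\\
\|\zeta_0(\sqrt{q_w}-\sqrt{q_0})\|_{L^2}^2\le\bigl\||\zeta_0|^2(\sqrt{q_w}+\sqrt{q_0})\bigr\|_{L^2}\,\|\sqrt{q_w}-\sqrt{q_0}\|_{L^2}\le C_x|v| .
\end{gather*}
Together with \eqref{eq:qdot}, these prove \eqref{eq:key2} for the truncated densities.

It remains to let $\rho\to\infty$. The variables $G^\rho$ are bounded in $L^2$, and by H3 the event in \eqref{eq:agree} has probability tending to one. Hence $\E[G^\rho;Z^\rho\in dy]$ converges in total variation to $\E[G;X_t\in dy]$, at both $\theta$ and $\td$. The limits therefore have densities, and the truncated densities converge to them almost everywhere along a subsequence. Fatou's lemma carries \eqref{eq:key1} and \eqref{eq:key2} to the limit.\qed

\end{document}
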